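\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\addN}{\add(\mathcal N)}
\newcommand{\covN}{\cov(\mathcal N)}
\newcommand{\nonN}{\non(\mathcal N)}
\newcommand{\cofN}{\cof(\mathcal N)}
\newcommand{\addM}{\add(\mathcal M)}
\newcommand{\covM}{\cov(\mathcal M)}
\newcommand{\nonM}{\non(\mathcal M)}
\newcommand{\cofM}{\cof(\mathcal M)}
\newcommand{\fb}{\mathfrak b}
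\newcommand{\fd}{\mathfrak d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}[1]{\mathrel{\mathrm R_{#1}}}
\newcommand{\rest}{{\restriction}}

\title{Shifts and Eight Values in Cicho\'n's Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct construction of a ccc forcing for
\[
\aleph_1<\addN<\covN<\fb<\fd<\nonN<\cofN<2^{\aleph_0}.
\]
It also forces $\fb=\nonM$ and $\fd=\covM$. The proof uses no large
cardinals, GCH, elementary submodels or preservation theorems for unbounded
families.
\end{abstract}

\maketitle

\section*{Introduction}

For background on the cardinals in Cicho\'n's diagram we refer to~\cite{BJ}.
Each arrow below is an inequality $\le$ provable in ZFC:
\[
\xymatrix@=2ex{
 & \covN\ar[r] & \nonM\ar[r] & \cofM\ar[r] & \cofN\ar[r] & 2^{\aleph_0}\\
 & & \fb\ar[r]\ar[u] & \fd\ar[u] & & \\
\aleph_1\ar[r] & \addN\ar[r]\ar[uu] & \addM\ar[r]\ar[u] & \covM\ar[r]\ar[u]
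 & \nonN\ar[uu] &
}
\]
Kellner, T\u{a}nasie and Tonti~\cite{KTT} forced eight different values in
this diagram, from GCH and three strongly compact cardinals. They start with
an iteration of Mej\'ia~\cite{Me} for the left side, and then separate the
right side by Boolean ultrapowers. Ten values were obtained
in~\cite{GKS,BCM}, again from compact cardinals. Goldstern, Kellner, Mej\'ia
and Shelah~\cite{GKMS} removed the large cardinals: they intersect the
forcing for the left side with unions of chains of elementary submodels
(see also~\cite{CM,Notes}). The simplest earlier route to eight values that
we know is to apply this method to Mej\'ia's iteration. It still takes two
steps, and the first rests on the theory of good iterations
from~\cite{JS,Br,Ka}.

We reprove the theorem of~\cite{KTT} in one step. Given uncountable regular
$\lambda_1\le\dots\le\lambda_6$ and
$\lambda_7=\lambda_7^{\aleph_0}\ge\lambda_6$, we write down a finite support
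(FS) iteration $P$ that forces these values:
\[
\xymatrix@=2.5ex{
 & \lambda_2\ar[r] & \lambda_3\ar[r] & \lambda_4\ar[r] & \lambda_6\ar[r]
 & \lambda_7\\
 & & \lambda_3\ar[r]\ar[u] & \lambda_4\ar[u] & & \\
\aleph_1\ar[r] & \lambda_1\ar[r]\ar[uu] & \lambda_3\ar[r]\ar[u]
 & \lambda_4\ar[r]\ar[u] & \lambda_5\ar[uu] &
}
\]
(We do not separate $\fb$ from $\nonM$, so we do not reprove the ten value
theorem.)

Section~\ref{sec:forcing} defines $P$. The stages carry labels from the
product of the $\lambda_j$. Each stage adds $\Z$ many generics over a
submodel, namely the one fixed by certain shifts of the earlier generics.
Half of the required inequalities can be read off from the labels.
Section~\ref{sec:shift} proves the other half by one symmetry argument.
Suppose that a condition forces $\dot r$ to bound a Cohen real with a large
label. We make copies of the condition in which the Cohen real takes
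different values at some $n$, and move them apart by shifts that fix
$\dot r$. The copies are then too compatible for any value of $\dot r(n)$.

Several ingredients come from earlier work. The nested products of cardinals
that index our generics are those that arise from the submodel
construction~\cite{GKMS,CM}. Iterations arranged along a grid were used for
up to seven values in~\cite{Me,FFMM}. Iterations with partial memory appear
in Shelah's~\cite{Sh}, and Mildenberger and Shelah~\cite{MS} equip such
iterations with many automorphisms. Invariant names are borrowed from
symmetric extensions. Lemma~\ref{lem:weight} is the familiar bound on
intersection numbers~\cite{Ke}, which also underlies the preservation
theorems of~\cite{JS,Br,Ka}. Apart from textbook forcing, the only result
that we quote for the main theorem is Bartoszy\'nski's characterization of
$\addN$ and $\cofN$.

\section{The forcing}\label{sec:forcing}

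\subsection{Three relations}

A \emph{slalom} is a function $r:\omega\to[\omega]^{<\omega}$ with
$|r(n)|\le n$ for all $n$.

\begin{definition}
Let $Y_1$ be the set of slaloms, $Y_2=\prod_{n\in\omega}\{0,\dots,2^n-1\}$
and $Y_3=\omega^\omega$. Let $\sqsubset_1$ be $\in$, and let $\sqsubset_2$
and $\sqsubset_3$ both be $\ne$. For $c\in\omega^\omega$ and $r\in Y_i$ we
write $c\R{i}r$, and say that $r$ \emph{bounds} $c$, if
$c(n)\sqsubset_i r(n)$ for all but finitely many $n$.

We write $\fb_i$ for the least size of a subset of $\omega^\omega$ with no
common bound in $Y_i$, and $\fd_i$ for the least size of a subset of $Y_i$
containing a bound for each $c\in\omega^\omega$.
\end{definition}

\begin{lemma}\label{lem:zfc}
\begin{enumerate}
\item $\addN=\fb_1$ and $\fd_1=\cofN$.
\item $\covN\le\fb_2$ and $\fd_2\le\nonN$.
\item $\fb\le\fb_3$ and $\fd_3\le\fd$.
\end{enumerate}
\end{lemma}

\begin{proof}
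(1) is Bartoszy\'nski's theorem~\cite{Ba84}; see also~\cite[Sec.~2.3]{BJ}.
For (2), give $Y_2$ the product of the uniform measures, which makes it a
copy of $2^\omega$. Since $\sum 2^{-n}<\infty$, each set
$N_c=\{r\in Y_2:\lnot\, c\R2 r\}$ is null. If $F$ has no common bound, then
the $N_c$ with $c\in F$ cover $Y_2$. A non-null set is contained in no $N_c$,
so it contains a bound for each $c$. For (3), note that $c\le^*r$ implies
$c\R3(r+1)$.
\end{proof}

\subsection{The iterands}

We use four standard forcings, all $\sigma$-linked. We cover each of them by
countably many \emph{pieces}, and give the pieces of $S_2$ and $S_3$ a
\emph{weight}.

\begin{itemize}
\item $S_0=\omega^{<\omega}$ is Cohen forcing. Its pieces are the singletons.
\item $S_1$ is localization forcing. It consists of the slaloms $\varphi$
with $\sup_n|\varphi(n)|<\omega$, and $\psi\le\varphi$ means that
$\psi(n)\supseteq\varphi(n)$ for all $n$. The generic slalom bounds every
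$c\in\omega^\omega$ of the ground model. The only piece is $S_1$ itself.
\item $S_2$ is random forcing: the trees $T\subseteq2^{<\omega}$ with
$\mu([T])>0$, ordered by inclusion. For each integer $W\ge1$, the set
$\{T:\mu([T])\ge1/W\}$ is a piece of weight $W$.
\item $S_3=\omega^{<\omega}\times\omega^\omega$ is Hechler forcing. For each
stem $s$, the set $\{s\}\times\omega^\omega$ is a piece of weight $1$.
\end{itemize}

\begin{lemma}\label{lem:weight}
Let $K$ be finite, and let $x_v$ \textup($v\in K$\textup) lie in one piece of
weight $W$. Then there is $K'\subseteq K$ with $|K'|\ge|K|/W$ such that the
$x_v$ \textup($v\in K'$\textup) have a common extension.
\end{lemma}

\begin{proof}
For $S_3$, keep the stem and take the pointwise maximum of the functions. For
$S_2$, the sum of the characteristic functions of the sets $[x_v]$ has
integral at least $|K|/W$, so it is at least $|K|/W$ on a non-null set. Hence
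one of the finitely many sets $\bigcap_{v\in K'}[x_v]$ with $|K'|\ge|K|/W$ is
non-null.
\end{proof}

\subsection{The forcing \texorpdfstring{$P$}{P}}

\begin{assumption}\label{ass:cardinals}
$\lambda_1\le\dots\le\lambda_6$ are uncountable regular cardinals, and
$\lambda_7\ge\lambda_6$ is a cardinal with $\lambda_7^{\aleph_0}=\lambda_7$.
\end{assumption}

List the set $\{0,1,2,3\}\times\lambda_1\times\dots\times\lambda_7$ without
repetitions as
\[
\bigl(t(\alpha),\ell_1(\alpha),\dots,\ell_7(\alpha)\bigr)\qquad(\alpha<\delta),
\]
in such a way that $\ell_4(\beta)<\ell_4(\alpha)$ implies $\beta<\alpha$. We
call $t(\alpha)$ the \emph{type} of the stage $\alpha$. Put
\[
J_1=\{1,2,3,4,5,6\},\qquad J_2=\{2,3,4,5\},\qquad J_3=\{3,4\}.
\]
The \emph{memory} of $\alpha$ is $w_\alpha=\emptyset$ if $t(\alpha)=0$, and
otherwise
\[
w_\alpha=\{\beta<\delta:\ \ell_j(\beta)<\ell_j(\alpha)
 \text{ for all }j\in J_{t(\alpha)}\}.
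\]
Since $4$ belongs to every $J_i$, we have $w_\alpha\subseteq\alpha$.

We code conditions of the $S_i$, elements of the $Y_i$ and Borel sets by
reals, i.e., by subsets of $\omega$. A \emph{name} is always a nice name for
a real. Let $\Gamma$ be the abelian group $\Z^\delta$. If $\Gamma$ acts on a
forcing by automorphisms, then it acts on names, and
$p\Vdash\varphi(\dot x,\dot y,\dots)$ is equivalent to
$gp\Vdash\varphi(g\dot x,g\dot y,\dots)$ for every formula $\varphi$ with
parameters in $V$ (the symmetry lemma, see~\cite[Ch.~14]{Je}). For
$w\subseteq\delta$, we call $\dot x$ \emph{$w$-invariant} if
$\Vdash g\dot x=\dot x$ for all $g\in\Gamma$ that vanish on $w$.

\begin{definition}
By recursion on $\alpha\le\delta$ we define $P_\alpha$ and an action of
$\Gamma$ on it.
\begin{itemize}
\item A condition is a finite partial function $p$ on $\alpha\times\Z$. Each
entry $p(\beta,k)$ is a $w_\beta$-invariant $P_\beta$-name, and there is a
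piece of $S_{t(\beta)}$ to which the empty condition forces it to belong.
\item $q\le p$ if $\dom q\supseteq\dom p$ and
$q\rest\beta\Vdash q(\beta,k)\le p(\beta,k)$ for all $(\beta,k)\in\dom p$.
Here $q\rest\beta$ is the restriction of $q$ to $\beta\times\Z$.
\item $gp$ has the entry $g(p(\beta,k))$ at $(\beta,k+g(\beta))$ for each
$(\beta,k)\in\dom p$, and no other entries.
\end{itemize}
We set $P=P_\delta$.
\end{definition}

Each $g\in\Gamma$ is indeed an automorphism of $P_\alpha$. Assume this for
all $\beta<\alpha$. If $\dot x$ is a $w_\beta$-invariant $P_\beta$-name, then
so is $g\dot x$, because $\Gamma$ is abelian. By the symmetry lemma,
$g\dot x$ is forced into the same pieces as $\dot x$. So $gp$ is a condition.
The symmetry lemma and $(gq)\rest\beta=g(q\rest\beta)$ show that $g$
preserves the order, and $-g$ acts as its inverse.

Let $B_\alpha$ consist of the elements of the Boolean completion of
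$P_\alpha$ that are fixed by all $g$ vanishing on $w_\alpha$. This is a
complete subalgebra. For a $P_\alpha$-generic filter $G_\alpha$, let
$M_\alpha=V[G_\alpha\cap B_\alpha]$ be the corresponding intermediate model.
A name $\dot x$ is $w_\alpha$-invariant iff the Boolean values of all
statements ``$n\in\dot x$'' lie in $B_\alpha$. Therefore \emph{the reals of
$M_\alpha$ are exactly the values of the $w_\alpha$-invariant
$P_\alpha$-names}. Let $Q_\alpha$ be the FS product of $\Z$ many copies of
$S_{t(\alpha)}$, as computed in $M_\alpha$.

\begin{lemma}\label{lem:iteration}
The map $p\mapsto(p\rest\alpha,p(\alpha,\cdot))$ embeds $P_{\alpha+1}$
densely into $P_\alpha*\dot Q_\alpha$. The forcing $P$ is a FS ccc iteration,
and it forces $2^{\aleph_0}=\lambda_7$.
\end{lemma}

\begin{proof}
The map is an order embedding by definition. Given $(p,\dot q)$, extend $p$
to decide the finite domain of $\dot q$ and, for each $k$ in it, a piece
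containing $\dot q(k)$ and a $w_\alpha$-invariant name $\dot x_k$ equal to
$\dot q(k)$. Replace $\dot x_k$ by a name for ``$\dot x_k$ if this lies in
the piece, and a fixed ground model element of the piece otherwise''. The new
name is still $w_\alpha$-invariant, so it is a legal entry. This proves
density.

At limits, $P_\alpha=\bigcup_{\beta<\alpha}P_\beta$. Each $Q_\alpha$ is
$\sigma$-linked in $M_\alpha$, hence in $V[G_\alpha]$, so $P$ is a FS ccc
iteration. As $|\delta|=\lambda_7=\lambda_7^{\aleph_0}$, induction shows that
each $P_\alpha$ has at most $\lambda_7$ conditions and at most $\lambda_7$
names. Finally, the stages of type $0$ add $\lambda_7$ Cohen reals.
\end{proof}

We write $\eta_\alpha$ for the generic real added at $(\alpha,0)$. It is
$S_{t(\alpha)}$-generic over $M_\alpha$.

\begin{lemma}\label{lem:support}
Every $P$-name $\dot x$ has a countable support
$\supp(\dot x)\subseteq\delta$ such that $\dot x$ is
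$\supp(\dot x)$-invariant, and $\Vdash\dot x\in M_\alpha$ whenever
$\supp(\dot x)\subseteq w_\alpha$.
\end{lemma}

\begin{proof}
Define supports by recursion along the iteration. The support of a name is
the union of the supports of the conditions occurring in it. The support of a
condition $p$ is the union of the sets $\{\beta\}\cup\supp(p(\beta,k))$ for
$(\beta,k)\in\dom p$. By induction and ccc, supports are countable, and each
condition or name is fixed by every $g$ that vanishes on its support. If
$\supp(\dot x)\subseteq w_\alpha\subseteq\alpha$, then $\dot x$ is thus a
$w_\alpha$-invariant $P_\alpha$-name.
\end{proof}

\begin{lemma}\label{lem:half}
$P$ forces $\addN\ge\lambda_1$, $\covN\ge\lambda_2$, $\fb\ge\lambda_3$,
$\fd\le\lambda_4$, $\nonN\le\lambda_5$ and $\cofN\le\lambda_6$.
\end{lemma}

\begin{proof}
Work in the extension, and fix $i\in\{1,2,3\}$. Let $D_i$ be the set of
stages $\alpha$ of type $i$ with $\ell_j(\alpha)=0$ for all $j\notin J_i$.
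Then $|D_i|=\lambda_{7-i}$.

Let $X$ be a set of fewer than $\lambda_i$ reals. Choose a name for each, and
let $u$ be the union of their supports, so $|u|<\lambda_i$. For $j\in J_i$,
the cardinal $\lambda_j\ge\lambda_i$ is still regular, so $\ell_j$ is bounded
on $u$. Hence $u\subseteq w_\alpha$, and so $X\subseteq M_\alpha$, for some
$\alpha\in D_i$.

For $i=1$, the slalom $\eta_\alpha$ bounds all elements of $\omega^\omega$ in
$X$. For $i=2$, the real $\eta_\alpha$ avoids all null sets coded in $X$. For
$i=3$, it eventually dominates all elements of $\omega^\omega$ in $X$. This
gives the three lower bounds (using Lemma~\ref{lem:zfc}(1) for $i=1$). Taking
for $X$ a singleton, we see that the families $\{\eta_\alpha:\alpha\in D_i\}$
witness the three upper bounds.
\end{proof}

\section{Shifting conditions}\label{sec:shift}

\subsection{Copies of a condition}

In this subsection and the next, fix $i\in\{1,2,3\}$, $j\in\{i,7-i\}$ and
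$\xi<\lambda_j$, and set
\[
A=\{\alpha<\delta:\ell_j(\alpha)<\xi\}.
\]
If $\alpha\in A$ and $t(\alpha)\le i$, then $w_\alpha\subseteq A$: either
$w_\alpha$ is empty, or $j\in J_i\subseteq J_{t(\alpha)}$.

Call a coordinate $(\alpha,k)$ \emph{inner} if $\alpha\in A$, and
\emph{outer} otherwise. For $m\in\Z$, let $g_m\in\Gamma$ be $0$ on $A$ and
$m$ elsewhere. So $g_m$ leaves the inner coordinates in place and shifts the
outer ones by $m$.

\begin{definition}
A condition $p'$ is a \emph{copy} of $p$ if, for some $m$, the conditions
$p'$ and $g_mp$ have the same restriction to the inner coordinates.
\end{definition}

Such a $p'$ uses the same inner coordinates $(\alpha,k)$ as $p$, and for each
of them:
\begin{equation}\label{eq:copy}
\begin{gathered}
p'(\alpha,k)\text{ is forced into the same pieces as }p(\alpha,k);\\
\text{if }t(\alpha)\le i,\text{ then }\Vdash p'(\alpha,k)=p(\alpha,k).
\end{gathered}
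\end{equation}
The second line holds because $p(\alpha,k)$ is $w_\alpha$-invariant and $g_m$
vanishes on $A\supseteq w_\alpha$.

\begin{lemma}\label{lem:copies}
Let $p\in P$.
\begin{enumerate}
\item[(a)] Suppose $i=3$. If $q\le p$, and $p'$ is a copy of $p$ that shares
no outer coordinate with $q$, then $q$ and $p'$ are compatible.
\item[(b)] Suppose $i\le2$. There is an integer $W\ge1$, with $W=1$ if $i=2$,
such that the following holds. If $p_v$ \textup($v\in K$\textup) are finitely
many copies of $p$, no two of which share an outer coordinate, then at least
$|K|/W$ of them have a common extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add the outer entries of $p'$ to $q$. The result extends $q$. It also
extends $p'$: all types are at most $i$, so by~\eqref{eq:copy} the inner
entries of $p'$ are forced to equal those of $p$.

(b) For each inner $(\beta,k)\in\dom p$ with $t(\beta)>i$, fix a piece into
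which $p(\beta,k)$ is forced. Let $W_\alpha$ be the product of the weights of
these pieces over the coordinates with $\beta<\alpha$, and let $W=W_\delta$.
If $i=2$, only Hechler pieces occur, so $W=1$.

We show by induction on $\alpha\le\delta$ that there are $K'\subseteq K$ with
$|K'|\ge|K|/W_\alpha$ and $q\in P_\alpha$ with $q\le p_v\rest\alpha$ for all
$v\in K'$. This is trivial for $\alpha=0$, and also at limits, since the
domains are finite. Given $K'$ and $q$ for $\alpha$, consider the conditions
$p_v(\alpha,\cdot)\in Q_\alpha$, $v\in K'$, in a $P_\alpha$-extension. There
are three cases.
\begin{itemize}
\item If $\alpha\notin A$, their domains are pairwise disjoint.
\item If $\alpha\in A$ and $t(\alpha)\le i$, they are all equal,
by~\eqref{eq:copy}.
\item If $\alpha\in A$ and $t(\alpha)>i$, they have the same finite domain,
and their entries at each $k$ lie in the piece fixed for $(\alpha,k)$. We
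thin out $K'$ by applying Lemma~\ref{lem:weight} in $M_\alpha$ to one $k$
after the other.
\end{itemize}
In each case we get $K''\subseteq K'$ with
$|K''|\ge|K'|\,W_\alpha/W_{\alpha+1}$ such that the $p_v(\alpha,\cdot)$,
$v\in K''$, have a common extension in $Q_\alpha$. Extend $q$ to decide
$K''$, and append a name for this common extension. By
Lemma~\ref{lem:iteration}, some condition of $P_{\alpha+1}$ lies below the
resulting pair, and it is as required.
\end{proof}

\subsection{The Cohen reals are unbounded}

\begin{lemma}\label{lem:unbounded}
Let $\gamma\notin A$ have type $0$, and let $\dot r$ be an $A$-invariant name
for an element of $Y_i$. Then $P$ forces $\lnot\,\eta_\gamma\R{i}\dot r$.
\end{lemma}

\begin{proof}
Otherwise some $p$ forces $\eta_\gamma(n)\sqsubset_i\dot r(n)$ for all
$n\ge n_0$. We may assume that $p(\gamma,0)$ is a name for a sequence $s$ of
some length $n\ge n_0$. For $v\in\omega$, let $p^v\le p$ result from $p$ by
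replacing $s$ with $s^\frown v$. Then $p^v$ forces $v\sqsubset_i\dot r(n)$.
Since $\dot r$ is $A$-invariant, the symmetry lemma gives
\begin{equation}\label{eq:key}
g_mp^v\Vdash v\sqsubset_i\dot r(n)\qquad\text{for all }v\in\omega,\ m\in\Z.
\end{equation}
Each $g_mp^v$ is a copy of $p$, because $(\gamma,0)$ is an outer coordinate.

If $i=3$, choose $v$ and $q\le p$ forcing $\dot r(n)=v$. For large $m$, the
copy $g_mp^v$ shares no outer coordinate with $q$, so it is compatible with
$q$ by Lemma~\ref{lem:copies}(a). But it forces $\dot r(n)\ne v$.

If $i\le2$, choose $L$ with $\dom p\subseteq\delta\times(-L,L)$, and set
$p_v=g_{2Lv}\,p^v$. No two of these copies share an outer coordinate, so
Lemma~\ref{lem:copies}(b) applies. For $i=2$, the $p_v$ with $v<2^n$ have a
common extension. By~\eqref{eq:key} it forces $\dot r(n)\ge2^n$, which is
impossible. For $i=1$, at least $n+1$ of the $p_v$ with $v<W(n+1)$ have a
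common extension. By~\eqref{eq:key} it forces $|\dot r(n)|\ge n+1$, which is
impossible as well.
\end{proof}

\begin{lemma}\label{lem:otherhalf}
$P$ forces $\fb_i\le\lambda_i$ and $\fd_i\ge\lambda_{7-i}$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $j\in\{i,7-i\}$. We show that $\fb_i\le\lambda_j\le\fd_i$ holds in the
extension. For each $\xi<\lambda_j$, pick a stage $\gamma$ of type $0$ with
$\ell_j(\gamma)=\xi$, and let $c_\xi=\eta_\gamma$.

Any $r\in Y_i$ has a name $\dot r$ that is forced to lie in $Y_i$. The
support of $\dot r$ is countable, so it is contained in
$\{\alpha:\ell_j(\alpha)<\xi\}$ for all large $\xi<\lambda_j$. By
Lemma~\ref{lem:unbounded}, $r$ bounds $c_\xi$ for no such $\xi$. Hence the
$c_\xi$ have no common bound. Also, since $\lambda_j$ is regular, for any
fewer than $\lambda_j$ elements of $Y_i$ there is a $c_\xi$ that none of them
bounds.
\end{proof}

\subsection{The main theorem}

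\begin{theorem}\label{thm:main}
Let $\lambda_1\le\dots\le\lambda_6$ be uncountable regular cardinals, and let
$\lambda_7\ge\lambda_6$ satisfy $\lambda_7^{\aleph_0}=\lambda_7$. Then the
ccc forcing $P$ forces
\begin{gather*}
\addN=\lambda_1,\quad\covN=\lambda_2,\quad\fb=\lambda_3,\quad\fd=\lambda_4,\\
\nonN=\lambda_5,\quad\cofN=\lambda_6,\quad2^{\aleph_0}=\lambda_7.
\end{gather*}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:iteration} gives ccc and the size of the continuum. For each
of the other six cardinals, Lemma~\ref{lem:half} gives one inequality, and
Lemmas~\ref{lem:otherhalf} and~\ref{lem:zfc} give the reverse one.
\end{proof}

Under GCH, every uncountable regular $\lambda_7$ satisfies
$\lambda_7^{\aleph_0}=\lambda_7$. So Theorem~\ref{thm:main} contains the main
theorem of~\cite{KTT}, which assumes GCH, regular
$\lambda_1<\dots<\lambda_7$, and a strongly compact cardinal in each of the
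intervals $(\aleph_1,\lambda_1)$, $(\lambda_1,\lambda_2)$ and
$(\lambda_2,\lambda_3)$.

\subsection{The alternative constellation}

A second model in~\cite{KTT} has $\nonM$ and $\covM$ in the places of $\fb$
and $\fd$. The forcing $P$ covers this case too.

\begin{corollary}
$P$ forces $\nonM=\lambda_3$ and $\covM=\lambda_4$.
\end{corollary}

\begin{proof}
By a theorem of Bartoszy\'nski and Miller (see~\cite[2.4.1 and 2.4.7]{BJ}),
$\fb_3=\nonM$ and $\fd_3=\covM$. So Lemma~\ref{lem:otherhalf} and
Theorem~\ref{thm:main} give $\lambda_3=\fb\le\nonM\le\lambda_3$ and
$\lambda_4\le\covM\le\fd=\lambda_4$.
\end{proof}

\end{document}
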